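# The free energy of many non-intersecting polymers and the limit shape of the Whittaker measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston and O'Connell proved that a fixed number $k$ of non-intersecting directed polymers of length $N$ has $k$ times the free energy of one polymer. We extend this law to all $k=o(N)$ and prove their conjecture on the regime $k\sim\alpha N$. Our main result is an exact formula for the free energy of $\alpha N$ log-gamma polymers crossing a square, at every density and temperature. It determines the limit shape of the Whittaker measure and shows that the range $k=o(N)$ is optimal.

## 1. Introduction

Let $(X_z)_{z\in\mathbb Z^2}$ be i.i.d. copies of an integrable random variable $X$. For $k\le\min(n,m)$ put
$$\tau(n,m,k)=\sum_{\pi}\exp\sum_{z\in\pi}X_z,\qquad \tau(n,m,0)=1 .$$
The sum is over $k$-tuples of vertex-disjoint up-right paths, the $i$-th running from $(1,i)$ to $(n,m-k+i)$. Each tuple covers $k(n+m-k)$ sites. In the *log-gamma* model, $e^{-X}$ has the Gamma$(\mu)$ law, $\mu>0$. We write $\psi=\Gamma'/\Gamma$.

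Johnston and O'Connell [JO] write $X=\beta\omega$ and assume
$$\mathbb E|X|<\infty,\qquad \mathbb Ee^{X}<\infty. \tag{H}$$
Their general partition function omits the $k$ starting weights, which affects none of the limits below. Under (H), $N^{-1}\log\tau(N,\lfloor cN\rfloor,1)$ converges a.s. and in $L^1$ to a constant $f_c$. Fixed shifts of the endpoints do not change this limit.

### Previous results

The main theorem of [JO] (Theorems 2.1 and 2.2) says that for **fixed** $k$ the $k$-path free energy is $kf_c$. For $k\sim\alpha N$ they prove bounds of order $N^2$. They conjecture that a limit exists and has derivative $f_c$ at $\alpha=0$ (Conjecture 2.9). For log-gamma weights they also predict a limit shape for $N^{-1}\log[\tau(N,m,k)/\tau(N,m,k-1)]$, without a formula for it (Section 4).

The other relevant results are as follows.

- The log-gamma limit shape is known on its edges $k=1$ [Se] and $k=m$ [OO, CSS]. Any fixed number of top curves converges to the Airy line ensemble [AH].
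- For $k\sim\alpha N$, the free energy is known without disorder, from MacMahon's formula. It is also known at zero temperature for exponential or geometric weights, from determinantal ensembles [Jo, JO].
- At zero temperature, under curvature and tail hypotheses known for solvable weights, the correction to the linear law has order $k^{5/3}N^{1/3}$ [BGHH].
- For the KPZ line ensemble, an edge scaling limit, Dauvergne and Syed [DS] found the asymptotic height of the $n$-th curve as $n\to\infty$.

To my knowledge, Conjecture 2.9 was open, and the log-gamma free energy was not known at any density $0<\alpha<1$.

### New results

**Theorem 1 (linear law).** Assume (H). Let $c>0$ and $1\le k_N=o(N)$. Then
$$\frac{\log\tau(N,\lfloor cN\rfloor,k_N)}{k_NN}\to f_c\quad\text{in }L^1 .$$
The convergence is almost sure if also $\mathbb E|X|^p<\infty$ for some $p>4$.

**Theorem 2 (Conjecture 2.9 of [JO]).** Assume only $\mathbb E|X|<\infty$. There is a continuous deterministic function $R$ on $\{0\le\alpha\le c\le1\}$ such that
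$$N^{-2}\log\tau(N,m_N,k_N)\to R(c,\alpha)\quad\text{a.s. and in }L^1$$
whenever $k_N\le m_N\le N$ and $(m_N,k_N)/N\to(c,\alpha)$. Under (H), $R(c,\alpha)/\alpha\to f_c$ as $\alpha\downarrow0$, for each $c\in(0,1]$.

For the main result, put
$$V(t)=-2\operatorname{Re}\psi(\tfrac\mu2+it),\qquad \kappa(t)=\operatorname{Re}\psi(1+it),$$
$$J(\rho)=\int V\rho+\iint\kappa(t-s)\rho(t)\rho(s)\,dt\,ds-\pi\int\rho^2 .$$
Let $\mathcal P_\alpha$ be the set of compactly supported $\rho\in L^2(\mathbb R)$ with $\rho\ge0$ and $\int\rho=\alpha$.

**Theorem 3 (exact free energy).** Consider the log-gamma model with any $\mu>0$, and let $0<\alpha<1$.

1. We have
$$R(1,\alpha)=\max_{\rho\in\mathcal P_\alpha}J(\rho).$$
2. There is a unique pair $\rho\in\mathcal P_\alpha$, $\ell=\ell(\alpha)\in\mathbb R$ with
$$2\pi\rho=(V+2\kappa*\rho-\ell)_+ . \tag{1}$$
This $\rho$ is the unique maximiser, and $\partial_\alpha R(1,\alpha)=\ell(\alpha)$. The set $\{\rho>0\}$ is an interval $(-B,B)$, on which (1) is a linear integral equation.
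3. As $\alpha\downarrow0$,
$$R(1,\alpha)=-2\psi(\tfrac\mu2)\,\alpha-\tfrac35\left(\tfrac{3\pi}2\right)^{2/3}\left|\psi''(\tfrac\mu2)\right|^{1/3}\alpha^{5/3}+O(\alpha^2).$$

Here $f_1=-2\psi(\mu/2)$ by [Se]. So the linear law fails at every small positive density, and the range in Theorem 1 is optimal.

**Theorem 4 (limit shape).** In the log-gamma model, let $0<\alpha<c\le1$, and take $m_N,k_N$ as in Theorem 2. If $R(c,\cdot)$ is differentiable at $\alpha$, then
$$\frac1N\log\frac{\tau(N,m_N,k_N)}{\tau(N,m_N,k_N-1)}\to\partial_\alpha R(c,\alpha)\quad\text{a.s.}$$
For each $c$ this applies to almost every $\alpha$. For $c=1$ it applies to every $\alpha$. In particular, the $\lfloor\alpha N\rfloor$-th coordinate of the $N$-dimensional Whittaker measure with parameter $\mu$, divided by $N$, converges to $\ell(\alpha)$.

The explicit formula is proved only for $c=1$. For $c<1$ we obtain the non-explicit variational formula (3) below. We do not address the conjectures of [JO] on the surface tension of the exponential interface.

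### Method

The main new tool is Proposition 6, a pair of stochastic inequalities for Macdonald measures. They bound the free energy from opposite sides, and (1) is the condition under which the bounds meet.

Theorem 1 refines the block construction of [JO]. Theorem 2 follows the coarse-graining scheme of Cohn, Kenyon and Propp [CKP]; see [KMT] for a related disordered model. Coherent states were used for Jack measures by Moll [Mo]. The kernel $\kappa$ also occurs in Sutherland's Bethe ansatz for the quantum Toda lattice [Su], but we use no Bethe ansatz.

Constants $C$ may change from line to line. In Sections 2 and 3 we subtract a constant from $X$ and assume $\mathbb EX=0$.

## 2. Proof of Theorem 1

Write $k=k_N$, $m=\lfloor cN\rfloor$ and $F_N=(kN)^{-1}\log\tau(N,m,k)$.

**Upper bound.** Drop the disjointness constraint and extend each path by $k-1$ vertical steps. This bounds $\log\tau(N,m,k)$ by a sum of $k$ variables distributed as $\log\tau(N,m,1)$, plus $k(k-1)$ terms $|X_z|$. Hence
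$$\mathbb E(F_N-f_c)_+\le\mathbb E\left|N^{-1}\log\tau(N,m,1)-f_c\right|+\tfrac kN\,\mathbb E|X|\to0 .$$

**Lower bound.** Fix a large integer $L$, and put $b=\lfloor cL\rfloor$ and $D=2b+1$. Let $j_*$ be the largest integer with $j_*L\le N-2k-1$ and $j_*b\le m-Dk$. Then $j_*\sim N/L$. Set
$$x_i^j=(k+1+jL,\ Di+jb),\qquad 1\le i\le k,\quad 0\le j\le j_* .$$
Restrict the $i$-th path as follows.

- It goes right to column $k+1-i$, up to row $Di$, and right to $x_i^0$.
- It passes through $x_i^1,\dots,x_i^{j_*}$, and is free between these points.
- It goes right to column $N+1-i$, up to row $m-k+i$, and right to its endpoint.

The prescribed pieces are disjoint. Since $D>2b$, the rectangles with corners $x_i^j,x_i^{j+1}$ are disjoint for different $i$. So every such tuple is non-intersecting.

The prescribed pieces have mean weight zero. Therefore
$$\mathbb E\log\tau(N,m,k)\ge kj_*\,\mathbb E\log\tau(L+1,b+1,1).$$
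Letting $N\to\infty$ and then $L\to\infty$ gives $\liminf\mathbb EF_N\ge f_c$. With the upper bound, this proves $L^1$ convergence.

**Almost sure convergence.** Clip the weights to $[-K,K]$, where $K=N^{2/p}$. By Borel–Cantelli, a.s. no weight in the rectangle is changed for large $N$. The mean of $\log\tau$ changes by at most $CN^2K^{1-p}=o(N)$.

As a function of the weights, $\log\tau$ is convex and $\sqrt{k(N+m)}$-Lipschitz. By Talagrand's convex concentration inequality [Ta], its clipped version deviates from its mean by more than $\eta kN$ with probability at most $C\exp(-\eta^2N^{1-4/p}/C)$. This is summable. ∎

## 3. Proof of Theorem 2

### Height functions

Let $d(v)=\max(0,-v_1,v_2)$, the support function of the triangle $T=\operatorname{conv}\{0,-e_1,e_2\}$. Call a function $g$ *admissible* if $g(y)-g(x)\le d(y-x)$ for all $x,y$ in its domain. We use three elementary facts.

- Admissibility is preserved by maxima, minima and, on $\mathbb Z^2$, integer parts.
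- An admissible function on a finite set has the admissible extension $y\mapsto\min_x[g(x)+d(y-x)]$.
- On a lattice square it suffices to check admissibility on each unit cell, since $d$ is linear on each octant.

A *height function* is an integer-valued admissible function on a lattice square.

Given a $k$-tuple of paths, add a horizontal edge at both ends of each path. Let $h(i,j)$ count the used edges $(i,j')\to(i+1,j')$ with $j'\le j$. Horizontal and vertical increments of $h$ record the used edges, and $h(i-1,j)-h(i,j-1)$ is the indicator that $(i,j)$ is occupied.

This is a bijection from the tuples in $\tau(N,m,k)$ onto the height functions on $[0,N]^2$ with
$$\begin{gathered}h(i,0)=0,\qquad h(i,N)=k,\\ h(0,j)=\min(j,k),\qquad h(N,j)=\min((j-m+k)_+,k).\end{gathered} \tag{2}$$

For a finite nonempty family $\mathcal F$ of height functions on $[0,L]^2$, put
$$Z(\mathcal F)=\sum_{h\in\mathcal F}\exp\sum_{i,j=1}^LX_{ij}\big(h(i-1,j)-h(i,j-1)\big).$$

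**Lemma 5.** (a) For every $\eta>0$ there is $K$ such that, for all $L$ and $\mathcal F$,
$$0\le\mathbb E\log Z(\mathcal F)\le\log|\mathcal F|+KL\sqrt{2\log|\mathcal F|}+\eta L^2 .$$
(b) For any deterministic sequence $\mathcal F_L$, we have $L^{-2}(\log Z(\mathcal F_L)-\mathbb E\log Z(\mathcal F_L))\to0$ a.s. and in $L^1$.

*Proof.* Keeping one term gives the lower bound. Write $X=X'+X''$ with $\mathbb EX'=0$, $|X'|\le K$ and $\mathbb E|X''|\le\eta$. Replacing $X$ by $X'$ changes $\log Z$ by at most $\sum|X''_{ij}|$.

For $X'$, Hoeffding's maximal inequality gives (a). The bounded differences inequality shows that deviations of size $\eta L^2$ have probability at most $2e^{-L^2/C}$. Part (b) follows from the law of large numbers for $\sum|X''_{ij}|$, on letting $\eta\to0$. ∎

For $s\in T$, let $\mathcal F(s,\epsilon,L)$ consist of the height functions on $[0,L]^2$ with $|h(x)-s\cdot x|\le\epsilon L$ everywhere. Define
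$$\Sigma(s)=\inf_{\epsilon>0}\ \limsup_{L\to\infty}L^{-2}\,\mathbb E\log Z(\mathcal F(s,\epsilon,L)).$$
By Lemma 5, $\Sigma$ is bounded and nonnegative. It is upper semicontinuous, because $\mathcal F(s',\epsilon/2,L)\subset\mathcal F(s,\epsilon,L)$ when $|s-s'|_1\le\epsilon/2$.

Moreover, $\Sigma=0$ on $\partial T$. Indeed, for $s\in\partial T$ we have $s\cdot e=d(e)$ for some $e\in\{e_1,-e_2,e_2-e_1\}$. The numbers $d(e)-h(x+e)+h(x)$ lie in $\{0,1\}$, and they sum to at most $2\epsilon L$ along each line in direction $e$. Together with the boundary values they determine $h$. Thus $\limsup_LL^{-2}\log|\mathcal F(s,\epsilon,L)|\to0$ as $\epsilon\to0$, and Lemma 5(a) applies.

Let $\mathcal A$ be the compact set of admissible functions on $[0,1]^2$ with boundary values (2), where $(N,m,k)$ is replaced by $(1,c,\alpha)$. We prove, for centred $X$, that
$$N^{-2}\,\mathbb E\log\tau(N,m_N,k_N)\to R(c,\alpha):=\sup_{g\in\mathcal A}I(g),\qquad I(g)=\int_{[0,1]^2}\Sigma(\nabla g). \tag{3}$$

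### A covering

Fix $g\in\mathcal A$, a small $\eta>0$, and any function $\epsilon:T\to(0,1)$. Almost every point is both a differentiability point of $g$ and a Lebesgue point of $\Sigma(\nabla g)$. Apply Vitali's covering theorem to small squares centred at such points.

We obtain finitely many disjoint closed squares $Q_i\subset(0,1)^2$, of sides $r_i$, and affine functions $A_i$, of slopes $s_i\in T$. With $\epsilon_i=\epsilon(s_i)$, they satisfy
$$\sup_{Q_i}|g-A_i|\le\frac{\epsilon_ir_i}4,\qquad\sum r_i^2\ge1-\eta,\qquad\Big|\sum r_i^2\Sigma(s_i)-I(g)\Big|\le C\eta. \tag{4}$$
Let $Q_i^N\subset NQ_i$ be a lattice square of side $Nr_i-O(1)$.

### Upper bound in (3)

Choose $\epsilon(s)$ so that the limsup in the definition of $\Sigma(s)$ is at most $\Sigma(s)+\eta$. Let $U_g$ be the open sup-norm ball about $g$ of radius $\min_i\epsilon_ir_i/4$.

Extend each height function admissibly to the real square and rescale it by $N$. If the result lies in $U_g$, then its restriction to $Q_i^N$ belongs to a fixed translate of $\mathcal F(s_i,\epsilon_i,\cdot)$, for large $N$. Each remaining site has at most two possible heights, given the height below it. Bounding the remaining weights by their absolute values gives
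$$\mathbb E\log Z(U_g)\le N^2\big(I(g)+C\eta+o(1)\big),$$
where $Z(U_g)$ is the contribution of these height functions to $\tau$.

Finitely many $U_g$ cover $\mathcal A$. By Arzelà–Ascoli, for large $N$ they contain all rescaled height functions satisfying (2). Lemma 5(b) lets us exchange the expectation with the maximum over this finite cover, at cost $o(N^2)$. This proves the upper bound.

### Lower bound in (3)

Fix $g\in\mathcal A$ and let $g_N=\lfloor Ng(\cdot/N)\rfloor$. Let $D_N=o(N)$ be its largest discrepancy from the boundary values (2). Take any height function $h^0$ satisfying (2), and put
$$h_N=\max\big(g_N-D_N,\ \min(h^0,g_N+D_N)\big).$$
This height function satisfies (2) and is within $o(N)$ of $g_N$.

For $s$ in the interior of $T$, choose $\delta(s)\in(0,1]$ with $s\cdot v\le d(v)-\delta(s)|v|_\infty$ for all $v$. Use (4) with $\epsilon(s)=\eta\delta(s)/4$ in the interior and $\epsilon=1/2$ on $\partial T$. Discard the squares with $s_i\in\partial T$, for which $\Sigma(s_i)=0$.

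For each remaining $i$, fix an integer $L_i\ge1/\epsilon_i$ with
$$\mathbb E\log Z(\mathcal F(s_i,\epsilon_i,L_i))\ge L_i^2(\Sigma(s_i)-\eta).$$
Place lattice blocks of side $L_i$ in $Q_i^N$, at mutual sup-distance at least $\eta L_i$ and at distance at least $\eta r_iN$ from $\partial Q_i^N$. For large $N$ they can cover all but a fraction $C\eta$ of $Q_i^N$.

On each block put an arbitrary element of $\mathcal F(s_i,\epsilon_i,L_i)$. Add an integer, depending only on the block, so that it is within $2\epsilon_iL_i$ of $NA_i(\cdot/N)$. On $\partial Q_i^N$ keep $h_N$. These data are admissible:

- Between two blocks, the affine function has slack at least $\delta(s_i)\eta L_i=4\epsilon_iL_i$, which covers both errors.
- Between a block and $\partial Q_i^N$, the slack is at least $4\epsilon_ir_iN$, while the errors total at most $\epsilon_ir_iN/4+o(N)$.

Extend the data to $Q_i^N$, and keep $h_N$ outside these squares. Distinct choices on the blocks give distinct height functions satisfying (2).

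The cells outside the squares contribute mean zero. The cells inside the squares but outside the blocks contribute at least $-\sum|X_z|$, which has mean at least $-C\eta N^2$. Hence
$$\mathbb E\log\tau\ge N^2\big(I(g)-C\eta-o(1)\big),$$
and (3) follows.

### Conclusion

Lemma 5(b) gives a.s. and $L^1$ convergence. Since (3) holds along every approximating sequence, a diagonal argument shows that $R$ is continuous.

Finally, assume (H), and suppose that $R(c,\alpha_j)/\alpha_j$ stays away from $f_c$ along some $\alpha_j\downarrow0$. Taking $N_j$ large enough and $k_{N_j}=\lfloor\alpha_jN_j\rfloor$ then contradicts Theorem 1. ∎

## 4. Two inequalities for Macdonald measures

In this section $q,t\in[0,1)$ and $\gamma_j=(1-t^j)/(1-q^j)$. Let $\Lambda=\mathbb C[p_1,p_2,\dots]$ be the algebra of symmetric functions, with $\deg p_j=j$. Give it the Hermitian Macdonald inner product. The monomials $\prod p_j^{m_j}$ are orthogonal, with squared norms $\prod m_j!\,(j/\gamma_j)^{m_j}$. Let $\mathcal H$ be the completion.

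For a complex sequence $x=(x_j)$ and $f\in\Lambda$, write $f(x)$ for the value of $f$ at $p_j=x_j$. We use the following facts about the Macdonald functions $P_\lambda$ and $Q_\lambda=P_\lambda/\|P_\lambda\|^2$ [Ma, Ch. VI, §§4–6].

- **Orthogonality.** The $Q_\lambda$ form an orthogonal basis and have real coefficients.
- **Vanishing.** $P_\lambda$ vanishes in $k$ variables if $\lambda$ has more than $k$ rows.
- **Cauchy identity.** $\Phi_x:=\exp\big(\sum_j\gamma_jx_jp_j/j\big)=\sum_\lambda P_\lambda(x)Q_\lambda$.
- **Pieri rule.** If $\deg f\le r$, then $fQ_\nu$ is a combination of $Q_\lambda$ with $\lambda\supset\nu$ and $|\lambda|-|\nu|\le r$.
- **Duality.** If $x_j'=(-1)^{j-1}\gamma_jx_j$, then $P_\lambda(x;q,t)=Q_{\lambda'}(x';t,q)$, and likewise with $P,Q$ exchanged. Here $\lambda'$ is the transposed partition.

Put $(x,y)=\sum_j\gamma_jx_j\bar y_j/j$, and consider sequences with $(x,x)<\infty$. Then $\langle\Phi_x,\Phi_y\rangle=e^{(x,y)}$. The Macdonald measure
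$$\mathbb M_x(\lambda)=e^{-(x,x)}P_\lambda(x)Q_\lambda(\bar x)$$
is the squared norm of the projection of the unit vector $\phi_x=e^{-(x,x)/2}\Phi_x$ onto $\mathbb CQ_\lambda$.

For a sequence $v$, let $Y(v)=\sum_jjN_j$, where the $N_j$ are independent Poisson variables with means $\gamma_j|v_j|^2/j$. Write $\preceq$ for stochastic domination.

**Proposition 6.** Let $\lambda\sim\mathbb M_x$. For all integers $k,M\ge0$ and all points $z_l$ in the open unit disc,
$$\sum_{i>k}\lambda_i\preceq Y(v),\qquad\text{where } v_j=x_j-\sum_{l=1}^kz_l^j, \tag{5}$$
$$\sum_i(\lambda_i-M)_+\preceq Y(v),\qquad\text{where } v_j=x_j+\gamma_j^{-1}\sum_{l=1}^Mz_l^j. \tag{6}$$

*Proof.* Let $y_j=\sum_{l\le k}z_l^j$. The formula
$$W\Phi_u=e^{-(y,y)/2-(u,y)}\,\Phi_{u+y}$$
preserves inner products. The $\Phi_u$ span a dense subspace, so $W$ extends to an isometry of $\mathcal H$, the Weyl displacement operator. It sends $\phi_{x-y}$ to a unimodular multiple of $\phi_x$.

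Differentiating in finitely many $u_j$ at $u=0$ gives
$$Wf=e^{-(y,y)/2}\,\Phi_y\cdot f(p_1-\bar y_1,p_2-\bar y_2,\dots),\qquad f\in\Lambda. \tag{7}$$

Let $\Lambda_r$ be the space of elements of degree at most $r$. Let $F_r$ be the closed span of the $Q_\lambda$ with $\sum_{i>k}\lambda_i\le r$.

The expansion of $\Phi_y$ involves only partitions with at most $k$ rows. Multiplication by an element of $\Lambda_r$ adds at most $r$ boxes to them. So (7) implies $W\Lambda_r\subset F_r$. Writing $\Pi$ for orthogonal projection, we get
$$\mathbb M_x\Big(\sum_{i>k}\lambda_i\le r\Big)=\|\Pi_{F_r}\phi_x\|^2\ge\|\Pi_{W\Lambda_r}W\phi_{x-y}\|^2=\|\Pi_{\Lambda_r}\phi_{x-y}\|^2 .$$

The component of $\phi_v$ along $\prod p_j^{m_j}$ has squared norm
$$e^{-(v,v)}\prod_j\frac{(\gamma_j|v_j|^2/j)^{m_j}}{m_j!}.$$
Hence $\|\Pi_{\Lambda_r}\phi_v\|^2=\mathbb P(Y(v)\le r)$, which proves (5).

By duality, $\lambda'$ has law $\mathbb M_{x'}$ with parameters $(t,q)$, for which $\gamma_j$ becomes $\gamma_j^{-1}$. Apply (5) to $\lambda'$ with the $M$ points $-z_l$. We have $\sum_{j>M}\lambda'_j=\sum_i(\lambda_i-M)_+$, and the Poisson means are $\gamma_j^{-1}|\gamma_jx_j+\sum_lz_l^j|^2/j$. This is (6). ∎

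## 5. The variational problem

Put
$$w(u)=\frac1{1-e^{-u}},\qquad a(u)=e^{-\mu u/2},\qquad\hat\rho(u)=\int e^{-iut}\rho(t)\,dt,$$
$$\mathcal E[g]=\int_0^\infty\Big(|g(u)|^2w(u)-|g(0)|^2\frac{e^{-u}}u\Big)du .$$
Gauss's formula states that
$$\psi(z)=\int_0^\infty\Big(\frac{e^{-u}}u-e^{-zu}w(u)\Big)du,\qquad\operatorname{Re}z>0 .$$
Combine it with $w=1+e^{-u}w$ and Plancherel's theorem. For real compactly supported $\rho\in L^2$ this gives
$$\mathcal E[\hat\rho]=\pi\int\rho^2-\int\rho\,(\kappa*\rho),\qquad J(\rho)=\int V\rho-\mathcal E[\hat\rho]=-\psi(\mu)-\mathcal E[a-\hat\rho]. \tag{8}$$
Since $w\ge1$, we also have
$$\mathcal E[\hat\nu]\ge\pi\|\nu\|_2^2\qquad\text{when }\int\nu=0. \tag{9}$$
Let $J^*(\alpha)=\sup_{\mathcal P_\alpha}J$. In this section we analyse $J^*$, and in Section 6 we identify it with $R(1,\cdot)$.

### Existence

First maximise over those $\rho\in\mathcal P_\alpha$ supported in $[-L,L]$, where $L\ge1$. On this set $J$ is continuous, and by (9) it is strictly concave and tends to $-\infty$ as $\|\rho\|_2\to\infty$. So there is a unique maximiser $\rho_L$, and it is even. The first-order condition is (1) on $[-L,L]$, with multiplier given by
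$$\alpha\ell_L=\int V\rho_L-2\mathcal E[\hat\rho_L]. \tag{10}$$

Let $\chi(t)=\log(1+|t|)$. The functions $V+2\chi$ and $\kappa-\chi$ are bounded, and $\chi(t-s)\le\chi(t)+\chi(s)$. Therefore
$$J(\tfrac\alpha2\mathbf 1_{[-1,1]})\le J(\rho_L)\le C-2(1-\alpha)\int\chi\rho_L-\pi\|\rho_L\|_2^2 .$$
So $\int\chi\rho_L$, $\|\rho_L\|_2$ and $\ell_L$ are bounded uniformly in $L$. It follows that
$$V+2\kappa*\rho_L-\ell_L\le C-2(1-\alpha)\chi\quad\text{on }\mathbb R .$$
The right side is negative outside a fixed interval. For large $L$, the pair $(\rho,\ell)=(\rho_L,\ell_L)$ therefore solves (1) on all of $\mathbb R$. The bound on the support is locally uniform in $\alpha\in(0,1)$.

Set
$$U=\frac{V+2\kappa*\rho-\ell}{2\pi},\qquad\sigma=\rho-U .$$
Then $\rho=U_+$ and $\sigma=(-U)_+$ are continuous and even, and $\rho\sigma=0$. As $|t|\to\infty$,
$$\sigma(t)=\frac{1-\alpha}\pi\log|t|+\frac\ell{2\pi}+o(1). \tag{11}$$

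### Uniqueness and the derivative

For $\tilde\rho\in\mathcal P_{\tilde\alpha}$ and $\nu=\tilde\rho-\rho$, expanding the quadratic functional gives
$$J(\tilde\rho)=J(\rho)+\ell(\tilde\alpha-\alpha)-2\pi\int\sigma\tilde\rho-\mathcal E[\hat\nu]. \tag{12}$$
This uses only (1). Taking $\tilde\alpha=\alpha$ and using (9), we see that any solution of (1) in $\mathcal P_\alpha$ is the unique maximiser. It determines $\ell$.

On $L^2[-L,L]$ the form $\mathcal E[\hat\nu]$ is bounded, and it is coercive on the hyperplane $\int\nu=0$. Hence $\mathcal E[\hat\nu]\ge-C_L(\int\nu)^2$. Apply (12) once with $\tilde\rho$ the maximiser for $\tilde\alpha$, and once with $\tilde\rho=(\tilde\alpha/\alpha)\rho$. This gives
$$J^*(\tilde\alpha)=J^*(\alpha)+\ell(\alpha)(\tilde\alpha-\alpha)+O((\tilde\alpha-\alpha)^2).$$
Thus $(J^*)'=\ell$.

### The support is an interval

Let $K_y(t)=y/(\pi(y^2+t^2))$ be the Poisson kernel, and write $\psi_x(t)=\operatorname{Re}\psi(x+it)$. Poisson's formula and $\psi(z+1)=\psi(z)+1/z$ give, for $x,y>0$,
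$$K_y*\psi_x=\psi_{x+y},\qquad\psi_{x+1}-\psi_x=\pi K_x. \tag{13}$$
Hence $U-K_1*U=K_{\mu/2}-K_1*\rho$, that is, $U=K_{\mu/2}-K_1*\sigma$.

We use the method of moving planes. Fix $b>0$ and put $D(t)=\sigma(2b-t)-\sigma(t)$. For $t>b$ we have $K_{\mu/2}(t)<K_{\mu/2}(2b-t)$, so
$$U(t)-U(2b-t)<\int_b^\infty\big[K_1(t-s)-K_1(t+s-2b)\big]D(s)\,ds. \tag{14}$$
The kernel in brackets is nonnegative and has mass at most one.

We have $D(b)=0$, and $D(t)\to0$ as $t\to\infty$ by (11). Suppose that $D$ has a positive maximum over $[b,\infty)$ at $t_0$. Then $\sigma(2b-t_0)>0$, so $D(t_0)\le U(t_0)-U(2b-t_0)$. By (14) this is less than $D(t_0)$, a contradiction.

So $D\le0$ on $[b,\infty)$. Since $b>0$ was arbitrary, (14) shows that $U$ is strictly decreasing on $(0,\infty)$. Therefore $\{\rho>0\}=(-B,B)$.

### Small $\alpha$

The series for $\psi$ shows that $V$ is strictly decreasing on $(0,\infty)$ and that $\kappa$ is Lipschitz. If $B\ge2$, then
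$$\frac\alpha2\ge\rho(1)\ge U(1)-U(2)=\frac{V(1)-V(2)}{2\pi}+O(\alpha),$$
which is impossible for small $\alpha$. So $B<2$, and $\kappa*\rho=O(\alpha)$ on $[-2,2]$.

Let $\theta=|\psi''(\mu/2)|$, so that $V(t)=V(0)-\theta t^2+O(t^4)$. As $y\downarrow0$,
$$G_0(y):=\frac1{2\pi}\int_{-2}^2(V(t)-V(0)+y)_+\,dt=\frac{2y^{3/2}}{3\pi\sqrt\theta}\,(1+O(y)).$$
Integrating (1) gives $G_0(y-C\alpha)\le\alpha\le G_0(y+C\alpha)$ for $y=V(0)-\ell$. Hence
$$\ell(\alpha)=-2\psi(\mu/2)-\theta^{1/3}(3\pi\alpha/2)^{2/3}+O(\alpha). \tag{15}$$

## 6. Proof of Theorem 3

It remains to prove $R(1,\alpha)=J^*(\alpha)$. Part 2 then follows from Section 5, and part 3 follows by integrating (15) from $R(1,0)=0$.

Both functions are continuous, so we may take $\alpha$ rational. Let $n\to\infty$ through values for which $k=\alpha n$ is an integer. Write $\tau_i=\tau(n,n,i)$, and take $\rho,\sigma,\ell$ from Section 5. Note that $\hat\rho$ is real and Lipschitz.

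### From Macdonald measures to the polymer

In Section 4 take the parameters $(e^{-\epsilon},0)$ and $x_j=na(j\epsilon)$. Then $\gamma_j=w(j\epsilon)$, and $\mathbb M_x$ is the $q$-Whittaker measure with $n$ variables equal to $e^{-\epsilon\mu/2}$ on each side. It is supported on partitions with at most $n$ rows.

We use a theorem of Matveev and Petrov [MP, §1.2 and §8]. For fixed $n$, as $\epsilon\downarrow0$,
$$\big(\epsilon\lambda_i-(2n+1-2i)\log\epsilon^{-1}\big)_{i\le n}\ \Longrightarrow\ \big(\log(\tau_i/\tau_{i-1})\big)_{i\le n}. \tag{16}$$
No uniformity in $n$ is needed, because we always let $\epsilon\to0$ first.

**Lemma 7.** Let $g:[0,\infty)\to\mathbb R$ be continuous, with $|g(u)-g(0)|\le Cu$ and $|g(u)|\le Ce^{-\eta u}$. Suppose that
$$|v_j-ng(j\epsilon)|\le Cj\epsilon\,e^{-\eta j\epsilon},$$
where $C,\eta>0$ do not depend on $n,\epsilon,j$. Then
$$\limsup_{\epsilon\downarrow0}\ \mathbb P\Big(\epsilon Y(v)>n^2g(0)^2\log\epsilon^{-1}+n^2\mathcal E[g]+n^{3/2}\Big)=O(1/n).$$

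*Proof.* Since $uw(u)\le1+u$,
$$\mathbb E\,\epsilon Y(v)=\epsilon\sum_jw(j\epsilon)|v_j|^2=n^2\epsilon\sum_jw(j\epsilon)g(j\epsilon)^2+O(n),$$
$$\operatorname{Var}(\epsilon Y(v))=\epsilon\sum_jj\epsilon\,w(j\epsilon)|v_j|^2=O(n^2).$$
From $\epsilon\sum_jw(j\epsilon)g(j\epsilon)^2$ subtract
$$g(0)^2\sum_j\frac{e^{-j\epsilon}}j=g(0)^2\log\epsilon^{-1}+o(1).$$
What remains is a Riemann sum for $\mathcal E[g]$, whose integrand is bounded, continuous and exponentially decaying. Now apply Chebyshev's inequality. ∎

### Lower bound

Fix $\delta\in(0,1]$. Divide $[-B,B]$ into $k$ intervals of $n\rho$-mass one, and choose a point $t_l$ in each. Then
$$\Big|\sum_le^{-iut_l}-n\hat\rho(u)\Big|\le2Bu .$$
Use (5) with $z_l=e^{-\epsilon(\delta+it_l)}$. Lemma 7 applies with $g(u)=a(u)-e^{-\delta u}\hat\rho(u)$, and
$$n^2g(0)^2=(n-k)^2=\sum_{i=k+1}^n(2n+1-2i).$$
The divergent term therefore matches the one in (16). By the portmanteau theorem,
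$$\mathbb P\big(\log\tau_n-\log\tau_k>n^2\mathcal E[g]+n^{3/2}\big)=O(1/n).$$

Now $\log\tau_n$ is a sum of $n^2$ i.i.d. variables of mean $-\psi(\mu)$. Hence $R(1,\alpha)\ge-\psi(\mu)-\mathcal E[g]$.

Let $\delta\downarrow0$. Dominated convergence applies, since $|g(u)-g(0)|\le Cu$ uniformly in $\delta$ and $|g|\le a+|\hat\rho|\in L^2(0,\infty)$. By (8), $R(1,\alpha)\ge J(\rho)$.

### Upper bound

We apply (6) with points distributed according to $\sigma$. The number of points diverges as $\epsilon\to0$, so we need a discretisation whose error is bounded uniformly in $\epsilon$.

**Step 1: smoothing.** Fix $\delta\in(0,1]$. Constants may depend on $\delta$, but not on $n$ or $\epsilon$. Put
$$s(u)=e^{-\delta u}w(u)\big(\hat\rho(u)-a(u)\big),\qquad r(u)=s(u)+(1-\alpha)\frac{e^{-u}}u .$$
The singularities at $0$ cancel, so $|r(u)|\le Ce^{-\delta u}$. By (13) and Gauss's formula,
$$\begin{aligned}2\pi\,(K_\delta*\sigma)(t)&=\ell+2\psi_{\mu/2+\delta}(t)-2(\psi_\delta*\rho)(t)\\&=\ell+(1-\alpha)\log(1+t^2)+2\int_0^\infty r(u)\cos(tu)\,du .\end{aligned} \tag{17}$$
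This function is strictly positive, because $\sigma\ge0$ and $\sigma\not\equiv0$.

**Step 2: a periodic density.** Define
$$M=\Big\lceil\frac n\epsilon\big(\ell+2(1-\alpha)\log\epsilon^{-1}\big)\Big\rceil,\qquad 2\pi S(t)=\frac{\epsilon M}n+2\epsilon\sum_{j\ge1}s(j\epsilon)\cos(j\epsilon t).$$
The function $S$ has period $2\pi/\epsilon$. Over one period,
$$n\int S=M,\qquad\int e^{-ij\epsilon t}S(t)\,dt=s(j\epsilon)\quad(j\ge1). \tag{18}$$
For real $t$, summing the logarithmic series gives
$$2\pi S(t)=\ell+O(\epsilon)+2(1-\alpha)\log\frac{|1-e^{-\epsilon(1+it)}|}\epsilon+2\epsilon\sum_{j\ge1}r(j\epsilon)\cos(j\epsilon t).$$

By (17), $S\to K_\delta*\sigma>0$ locally uniformly as $\epsilon\to0$. The same formula shows that $S(t)=\frac{1-\alpha}\pi\log(2+|t|)+O(1)$ for $|t|\le\pi/\epsilon$. Both statements are uniform in $n$.

Also, $u|s(u)|\le C(1+u)e^{-\delta u}$. So $S$ is analytic in $|\operatorname{Im}t|<\delta$, and $|S'|\le C$ in $|\operatorname{Im}t|\le\delta/2$.

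Consequently there are $c_0>0$ and $\eta\in(0,\delta/2]$ such that, for all small $\epsilon$, all $|t|\le\pi/\epsilon$ and all $|y|\le\eta$,
$$\operatorname{Re}S(t+iy)\ge c_0\log(2+|t|),\qquad|S(t+iy)|\le C\log(2+|t|). \tag{19}$$

**Step 3: discretisation.** Let $G(t)=\exp(2\pi in\int_0^tS)$. It is periodic, because $M$ is an integer. We have
$$|G(t+iy)|=\exp\Big(-2\pi n\int_0^y\operatorname{Re}S(t+iy')\,dy'\Big).$$
So in the strip $|\operatorname{Im}t|\le\eta$, the equation $G=1$ has only real solutions. There are exactly $M$ per period, say $t_1,\dots,t_M$, and they are simple. By (19), for real $|t|\le\pi/\epsilon$,
$$|G(t+i\eta)|,\ |G(t-i\eta)|^{-1}\le(2+|t|)^{-2\pi c_0\eta n}.$$

For $u=j\epsilon$, apply the residue theorem to $e^{-iut}G'/(G-1)$ on one period of the strip. On the lower edge write $G/(G-1)=1+1/(G-1)$ and use (18). The result is
$$\sum_{l=1}^Me^{-iut_l}=ns(u)+\int_{\operatorname{Im}t=-\eta}\frac{ne^{-iut}S}{G-1}\,dt+\int_{\operatorname{Im}t=\eta}\frac{ne^{-iut}SG}{1-G}\,dt .$$
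For large $n$, uniformly in small $\epsilon$, the two integrals together have modulus at most
$$Ce^{\eta u}\,n\int_{\mathbb R}\log(2+|t|)\,(2+|t|)^{-2\pi c_0\eta n}\,dt\le e^{\eta u}.$$

**Step 4: the bound.** Use (6) with $z_l=e^{-\epsilon(2\eta+it_l)}$. With $u=j\epsilon$,
$$v_j=na(u)+(1-e^{-u})e^{-2\eta u}\sum_le^{-iut_l}=ng(u)+O(ue^{-\eta u}),$$
where
$$g(u)=a(u)+e^{-(\delta+2\eta)u}\big(\hat\rho(u)-a(u)\big).$$
Lemma 7 applies, with $n^2g(0)^2=k^2$.

For every partition,
$$\sum_{i\le k}\lambda_i\le kM+\sum_i(\lambda_i-M)_+ .$$
As $\epsilon\to0$ we have $\epsilon kM=n^2\alpha\ell+2k(n-k)\log\epsilon^{-1}+o(1)$. The divergent terms again match (16), because
$$2k(n-k)+k^2=\sum_{i\le k}(2n+1-2i).$$
We conclude that
$$\mathbb P\big(\log\tau_k>n^2(\alpha\ell+\mathcal E[g])+2n^{3/2}\big)=O(1/n).$$
So $R(1,\alpha)\le\alpha\ell+\mathcal E[g]$.

Let $\delta\downarrow0$, which forces $\eta\downarrow0$. Dominated convergence as before, followed by (10) and (8), gives
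$$R(1,\alpha)\le\alpha\ell+\mathcal E[\hat\rho]=\int V\rho-\mathcal E[\hat\rho]=J(\rho).$$
This matches the lower bound and completes the proof. ∎

## 7. Proof of Theorem 4

For $k\le m\le N$ put
$$\varphi(k,N-m+k)=\log\frac{\tau(N,m,k)}{\tau(N,m,k-1)} .$$
Extend $\varphi$ to $\{1,\dots,N\}^2$ by using the transposed environment on the other side of the diagonal. By geometric RSK ([COSZ]; see [JO, Proposition 3.2]), $\varphi$ has density proportional to
$$\exp\Big(-\sum_{x\to y}e^{\varphi(y)-\varphi(x)}-\mu\sum_i\varphi(i,i)-e^{-\varphi(N,N)}\Big).$$
The first sum is over edges directed up or right. The law of the diagonal is the Whittaker measure.

We first show that $\varphi$ is nearly decreasing along diagonals.

For $2\le r<2N$, let $T_r$ be the sum of $e^{\varphi(y)-\varphi(x)}$ over the edges from $\{i+j=r\}$ to $\{i+j=r+1\}$. In the integral for $\mathbb Ee^{T_r/2}$, shift the variables on $\{i+j\le r\}$ by $\log2$. This gives $\mathbb Ee^{T_r/2}=2^{\mu\lfloor r/2\rfloor}$. Hence $\mathbb P(T_r>2\mu N)\le(2/e)^{\mu N}$. By Borel–Cantelli, a.s. for large $N$, every $T_r$ is at most $2\mu N$.

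Work on this event, and consider a lattice square with corners $x$ and $x+(d,d)$. Run a Pólya urn walk from $x$ for $d$ steps: from $x+(i,j)$ it steps right with probability $(i+1)/(i+j+2)$, and up otherwise. After $l-1$ steps it is uniform on $l$ points. So each edge is used at step $l$ with probability at most $1/l$.

By Jensen's inequality, the mean increment of $\varphi$ at step $l$ is at most $\log(2\mu N/l)$. The same bound holds for the forward increments along a walk run backwards from $x+(d,d)$. Both walks end uniformly on the antidiagonal of the square. Using $d!\ge(d/e)^d$, we obtain
$$\varphi(x+(d,d))-\varphi(x)\le2d\log(2e\mu N/d).$$

Put $\xi_k=N^{-1}\varphi(k,N-m_N+k)$ and $\omega(h)=2h\log(2e\mu/h)$. We have shown that
$$\xi_{k+d}\le\xi_k+\omega(d/N)\qquad(1\le k<k+d\le m_N). \tag{20}$$
The function $\omega$ is at most $4\mu$, is increasing near $0$, and tends to $0$ there.

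Write $F=R(c,\cdot)$. By Theorem 2, the average of $\xi_k$ over a macroscopic interval of indices converges a.s. to the corresponding difference quotient of $F$. Averaging (20) on each side of $k_N$ gives, for small rational $h>0$,
$$\frac{F(\alpha+h)-F(\alpha)}h-\omega(h)\le\liminf\xi_{k_N}\le\limsup\xi_{k_N}\le\frac{F(\alpha)-F(\alpha-h)}h+\omega(h).$$
Letting $h\to0$ proves convergence wherever $F'(\alpha)$ exists.

Averaging (20) over pairs of intervals also gives, for $0<\alpha<\alpha'<c$,
$$\frac{F(c)-F(\alpha')}{c-\alpha'}-4\mu\le\frac{F(\alpha')-F(\alpha)}{\alpha'-\alpha}\le\frac{F(\alpha)}\alpha+4\mu .$$
So $F$ is locally Lipschitz on $(0,c)$, and hence differentiable almost everywhere. For $c=1$, Theorem 3 gives $F'=\ell$ on all of $(0,1)$. ∎

## References

- [AH] A. Aggarwal, J. Huang, *Strong characterization for the Airy line ensemble*, arXiv:2308.11908.
- [BGHH] R. Basu, S. Ganguly, A. Hammond, M. Hegde, *Interlacing and scaling exponents for the geodesic watermelon in last passage percolation*, arXiv:2006.11448.
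- [CKP] H. Cohn, R. Kenyon, J. Propp, *A variational principle for domino tilings*, J. Amer. Math. Soc. 14 (2001).
- [COSZ] I. Corwin, N. O'Connell, T. Seppäläinen, N. Zygouras, *Tropical combinatorics and Whittaker functions*, Duke Math. J. 163 (2014).
- [CSS] I. Corwin, T. Seppäläinen, H. Shen, *The strict-weak lattice polymer*, J. Stat. Phys. 160 (2015).
- [DS] D. Dauvergne, F. Syed, *Bulk heights of the KPZ line ensemble*, arXiv:2602.06876.
- [Jo] K. Johansson, *Shape fluctuations and random matrices*, Comm. Math. Phys. 209 (2000).
- [JO] S. G. G. Johnston, N. O'Connell, *Scaling limits for non-intersecting polymers and Whittaker measures*, arXiv:1909.03219.
- [KMT] A. Krieger, G. Menz, M. Tassy, *Homogenization of the variational principle for discrete random maps*, Electron. J. Probab. 30 (2025).
- [Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
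- [Mo] A. Moll, *Random partitions and the quantum Benjamin–Ono hierarchy*, arXiv:1508.03063.
- [MP] K. Matveev, L. Petrov, *q-randomized Robinson–Schensted–Knuth correspondences and random polymers*, Ann. Inst. Henri Poincaré D 4 (2017); arXiv:1504.00666.
- [OO] N. O'Connell, J. Ortmann, *Tracy–Widom asymptotics for a random polymer model with gamma-distributed weights*, Electron. J. Probab. 20 (2015).
- [Se] T. Seppäläinen, *Scaling for a one-dimensional directed polymer with boundary conditions*, Ann. Probab. 40 (2012).
- [Su] B. Sutherland, *A brief history of the quantum soliton with new results on the quantization of the Toda lattice*, Rocky Mountain J. Math. 8 (1978).
- [Ta] M. Talagrand, *Concentration of measure and isoperimetric inequalities in product spaces*, Publ. Math. IHÉS 81 (1995).
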